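# A SHORT PROOF OF THE TOROIDAL RELATIONS ON THE CYCLIC QUIVER VARIETY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

In [VV, Theorem 2] Varagnolo and Vasserot mapped a two-parameter toroidal algebra $\mathbf U_{q,t}$ to the K-theoretic convolution algebra of the cyclic quiver variety. They list the torus fixed points by multipartitions, compute the tangent and normal characters, and compare matrix coefficients case by case. Nakajima [N2] treated all quivers without loops, with one parameter, by intersecting Hecke correspondences in triple products and reducing to rank one. The shortest argument we know is that of Neguț [Ne1], who turns the fixed point formulas into contour integrals on tautological classes. It gives an action on localized K-theory, and the return to the convolution algebra is a further step.

The proof below uses no partitions, tangent characters, contours or intersections of correspondences. First, a correspondence is determined by its effect on tautological classes (Lemma 3). Next, on these classes each Hecke current is a difference of two vertex operators (Lemma 4). Finally, all relations follow from one commutation rule (Lemma 5). Except for the commutator, they hold for the vertex operators term by term.

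Several ingredients are borrowed.

- The two descriptions of the Hecke correspondence in Lemma 1 go back to Nakajima. Their use for computing on tautological classes is due to Neguț [Ne2], [Ne3], as is the reduction of the commutator to two poles.
- The lift to vertex operators on a free ring appears, for the cohomology of sheaves on surfaces, in [MMSV]. The calculus is that of [FJ].
- Lemma 3 uses the same two inputs as [VV, Sections 3.2 and 4.1], and treats the diagonal in the manner of [ES].

The simplification has two sources. Lemma 3 makes the fixed point basis and all freeness statements unnecessary. Also, we keep the expansions at $0$ and $\infty$ as independent operators, so that no convergence question arises.

Fix $n\geq 3$ and put $I=\mathbb Z/n\mathbb Z$, $p=qt$ and $\delta(z)=\sum_{s\in\mathbb Z}z^s$. For $k,l\in I$ set

$$
(f_{kl},\,g_{kl})=\begin{cases}
(z-pw,\ pz-w)& l=k,\\
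(qz-w,\ z-tw)& l=k+1,\\
(tz-w,\ z-qw)& l=k-1,\\
(1,\ 1)&\text{otherwise.}
\end{cases}
$$

The algebra $\mathbf U_{q,t}$ is generated by the coefficients of the series

$$\mathbf x_k^\pm(z)=\sum_{s\in\mathbb Z}\mathbf x^\pm_{k,s}z^{-s},\qquad \mathbf h_k^\pm(z)=\sum_{s\geq0}\mathbf h^\pm_{k,\pm s}z^{\mp s},$$

with the $\mathbf h^\pm_{k,0}$ inverted. For $\epsilon,\tau\in\{+1,-1\}$ the relations are

$$[\mathbf h_k^\epsilon(z),\mathbf h_l^\tau(w)]=0,\tag{R1}$$

$$f_{kl}\,\mathbf h_k^\epsilon(z)\,\mathbf x_l^+(w)=g_{kl}\,\mathbf x_l^+(w)\,\mathbf h_k^\epsilon(z),\tag{R2}$$

$$f_{kl}\,\mathbf x_k^+(z)\,\mathbf x_l^+(w)=g_{kl}\,\mathbf x_l^+(w)\,\mathbf x_k^+(z),\tag{R3}$$

$$
\begin{aligned}
q^\tau\,\mathbf x_k^+(z_1)\mathbf x_k^+(z_2)\mathbf x^+_{k+\tau}(w)&-(1+p^\tau)\,\mathbf x_k^+(z_1)\mathbf x^+_{k+\tau}(w)\mathbf x_k^+(z_2)\\
&+t^\tau\,\mathbf x^+_{k+\tau}(w)\mathbf x_k^+(z_1)\mathbf x_k^+(z_2)+\{z_1\leftrightarrow z_2\}=0,
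\end{aligned}\tag{R4}
$$

$$(1-p^{-1})\,[\mathbf x_k^+(z),\mathbf x_l^-(w)]=\delta_{kl}\,\delta(z/w)\bigl(\mathbf h_k^+(z)-\mathbf h_k^-(z)\bigr).\tag{R5}$$

We also impose the **mirror images** of (R2), (R3), (R4), obtained by writing $\mathbf x^-$ for $\mathbf x^+$ and reversing every product.

The statement printed in [VV] has a few slips of sign and normalization, and is false if read literally. Section 3.3 lists the corrections made here and the reasons for them. The Theorem is stated in Section 3.2 and proved in Section 4.

## 2. Quiver varieties and Hecke correspondences.

**2.1.** From now on $q,t$ denote the coordinate characters of $T=(\mathbb C^\times)^2$. Let $\Gamma$ be cyclic of order $n$, with characters $S_k=S^{\otimes k}$, and put $L=qS\oplus tS^{-1}$. For a $\Gamma$-module $V$ write $V_k=\operatorname{Hom}_\Gamma(S_k,V)$ and $v=(\dim V_k)_k\in\mathbb Z^I$. Let $(e_k)$ be the standard basis of $\mathbb Z^I$. Fix a $\Gamma$-module $W$ and put $d_k=\dim W_k$, $G=GL_\Gamma(W)\times T$ and $R=R(G)$. All Grothendieck groups are complexified, and $D$ denotes the determinant.

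Consider the triples $\xi=(B,i,j)$ of $\Gamma$-linear maps

$$B:V\to L\otimes V,\qquad i:W\to\wedge^2L\otimes V,\qquad j:V\to W,\qquad\text{with}\quad B\wedge B=ij .$$

A triple is **stable** if $\operatorname{Ker}j$ contains no nonzero $B$-invariant subspace. Let $\Lambda_v$ be the variety of $GL_\Gamma(V)$-orbits of stable triples, with $\Lambda_v=\emptyset$ if $v\notin\mathbb N^I$. Let $\pi:\Lambda_v\to N_v$ be the map to the affine quotient of the variety of all triples.

The spaces $V_k$ define $G$-equivariant bundles $\mathcal V_k$ on $\Lambda_v$, for which $B,i,j$ are equivariant. A class in $K_G(\Lambda_v)$ is **tautological** if it comes from $R(G\times GL_\Gamma(V))$. Equivalently, it lies in the $R$-algebra generated by the $\wedge^r\mathcal V_k$ and the $D(\mathcal V_k)^{-1}$.

A **morphism** $\xi\to\xi'$ is a $\Gamma$-linear map $\varphi:V\to V'$ with $B'\varphi=\varphi B$, $i'=\varphi i$ and $j'\varphi=j$. Between stable triples there is at most one morphism, and it is injective.

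We quote three results of Nakajima. All three are also used in [VV].

**(a)** [N1, Section 3] The variety $\Lambda_v$ is smooth, and is empty or of pure dimension $2\sum_kv_k(d_k+v_{k+1}-v_k)$. The map $\pi$ is projective.

**(b)** [N1, Section 5] Let $v'=v+e_k$. The **Hecke correspondence** $C\subseteq\Lambda_v\times\Lambda_{v'}$ is the closed subscheme over which a morphism $\xi\to\xi'$ exists. It is the zero scheme of a transversal section of a vector bundle. It is smooth, and is empty or of pure dimension $\frac12(\dim\Lambda_v+\dim\Lambda_{v'})$.

**(c)** [N1, Section 6] The diagonal $\Delta_v\subseteq\Lambda_v\times\Lambda_v$ is the zero scheme of an invariant transversal section of a vector bundle whose class comes from $R(G\times GL_\Gamma(V)^2)$. The Koszul complex therefore gives a finite sum

$$[\Delta_v]=\sum_r y_r\boxtimes y'_r,\qquad y_r,\ y'_r\ \text{tautological}.\tag{2.1}$$

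**2.2.** Fix $k$, and put $\mathcal U_k=q\mathcal V_{k-1}\oplus t\mathcal V_{k+1}\oplus W_k$. The components of $(B,i,j)$ with source or target $V_k$ form two maps

$$\mathcal V_k\xrightarrow{\ a\ }\mathcal U_k\xrightarrow{\ b\ }p\mathcal V_k,\qquad a=(B,j),\quad b=(B\wedge\cdot\,,-i).$$

The equation $B\wedge B=ij$ reads $ba=0$ at the vertex $k$. At the other vertices it involves $a$ and $b$ only through the product $ab$.

By stability $a$ is injective on each fiber. Hence $\mathcal Q_k=\operatorname{Coker}a$ is a bundle, and $b$ induces a map $\mathcal Q_k\to p\mathcal V_k$. Set

$$\mathcal H_k=\mathcal Q_k-p\mathcal V_k=W_k+q\mathcal V_{k-1}+t\mathcal V_{k+1}-(1+p)\mathcal V_k,$$

$$h_k=\operatorname{rk}\mathcal H_k=d_k+v_{k-1}+v_{k+1}-2v_k,\qquad \gamma_k=q^{v_k-v_{k-1}}\,t^{v_k-v_{k+1}}.$$

A prime marks the same objects for $v'=v+e_k$. Let $\rho,\rho'$ be the projections of $C$ to $\Lambda_v,\Lambda_{v'}$, and let $\mathcal L=\mathcal V'_k/\mathcal V_k$, a line bundle on $C$.

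**Lemma 1.** *(i) Over $\Lambda_v$, the scheme $C$ parametrizes the lines $\mathcal L\subseteq\mathcal Q_k$ killed by $b:\mathcal Q_k\to p\mathcal V_k$.*

*(ii) Over $\Lambda_{v'}$, it parametrizes the lines $\mathcal L^*\subseteq(\mathcal V'_k)^*$ killed by the transpose $(\mathcal V'_k)^*\to p(\mathcal Q'_k)^*$ of $b'$.*

*In both cases $C$ is empty, or its codimension in the projective bundle is the rank of the target.*

*Proof:* A morphism identifies $V_l$ with $V'_l$ for $l\neq k$, hence $U_k$ with $U'_k$. Its remaining conditions are $a=a'\varphi$ and $b'=\varphi b$. These give $ab=a'b'$, so the equations at the vertices $l\ne k$ are the same for both triples.

Fix $\xi$. Then $\xi'$ is determined by the subspace $a'(V'_k)\subseteq U_k$, which contains $a(V_k)$ as a hyperplane. The equation $b'a'=0$ says that $b$ kills this subspace.

Conversely, such a subspace defines a triple $\xi'$, and we must check stability. The largest $B'$-invariant subspace of $\operatorname{Ker}j'$ is a $\Gamma$-submodule meeting $V$ trivially. So it lies in $V'_k$, and is then killed by the injective map $a'$. It is therefore zero, which proves (i).

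Now fix $\xi'$. A morphism to $\xi'$ amounts to a hyperplane $V_k\subseteq V'_k$ containing the image of $b'$, since the restricted triple is automatically stable. This proves (ii). Both constructions apply to families, with subbundles in place of subspaces, so they are isomorphisms of schemes.

By (a) we have $\dim\Lambda_{v'}-\dim\Lambda_v=2(h_k-1)=2(h'_k+1)$. Then (b) gives

$$\dim C=\dim\Lambda_v+h_k-1=\dim\Lambda_{v'}-h'_k-1,$$

which is the claim on codimensions. ∎

**2.3.** For a bundle $\mathcal E$ of rank $r$ put

$$\wedge_z\mathcal E=\sum_s(-z)^s\wedge^s\mathcal E,\qquad \chi_{\mathcal E}(z)=z^r\wedge_{1/z}\mathcal E=(-1)^rD(\mathcal E)\wedge_z\mathcal E^* .$$

The extreme coefficients of these polynomials are invertible. Both notations thus extend multiplicatively to virtual bundles. Each resulting fraction $\phi$ has an expansion $\phi^+$ at $z=\infty$ and an expansion $\phi^-$ at $z=0$. We write $\langle\phi\rangle=\phi^+-\phi^-$. Direct images are derived.

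**Lemma 2.** *We have*

$$\rho_*\,\delta(\mathcal L/z)=-(-1)^{h_k}D(\mathcal H_k)\,\bigl\langle\chi_{\mathcal H_k}(z)^{-1}\bigr\rangle,\qquad
\rho'_*\,\delta(\mathcal L/z)=(pz)^{-h'_k}\bigl\langle\chi_{\mathcal H'_k}(pz)\bigr\rangle .$$

*Proof:* Let $\ell$ be the universal line on the projective bundle of lines in $\mathcal E$, where $r\geq 1$. By [H, Exercise III.8.4], the direct image of $\ell^s$ is

$$\operatorname{Sym}^{-s}\mathcal E^*\ \ (s\leq0),\qquad 0\ \ (0<s<r),\qquad(-1)^{r-1}D(\mathcal E)\operatorname{Sym}^{s-r}\mathcal E\ \ (s\geq r).$$

In other words, $\delta(\ell/z)$ has direct image $-\langle1/\wedge_z\mathcal E^*\rangle$. This also holds for $r=0$.

Suppose that the lines killed by a map $\mathcal E\to\mathcal F$ form a subscheme which is empty or of codimension $\operatorname{rk}\mathcal F$. By the Koszul complex, its class is the value of $\wedge_z\mathcal F^*$ at $z=\ell$. So the restriction of $\delta(\ell/z)$ to this subscheme has direct image $-\langle\wedge_z(\mathcal F^*-\mathcal E^*)\rangle$.

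Lemma 1(i) now gives the first formula. Lemma 1(ii) gives the second after the substitution $z\mapsto1/z$, which exchanges the two expansions. ∎

## 3. The convolution algebra.

**3.1.** Put $\Lambda_W=\bigsqcup_v\Lambda_v$, $N_W=\bigcup_vN_v$ and $Z_W=\Lambda_W\times_{N_W}\Lambda_W$. The variety $Z_W$ contains the Hecke correspondences. Let $Z_{v,u}$ be its part in $\Lambda_v\times\Lambda_u$.

An element of $K_G(Z_W)$ is a family of classes in the groups $K_G(Z_{v,u})$, with $v-u$ in a finite set. Convolution makes $K_G(Z_W)$ an $R$-algebra acting on $\bigoplus_vK_G(\Lambda_v)$, see [CG, Chapter 5]. The class $\kappa\in K_G(Z_{v,u})$ maps $K_G(\Lambda_u)$ to $K_G(\Lambda_v)$. Classes on $\Lambda_W$ are placed on the diagonal.

A point $z_0=(q_0,t_0)\in T$ is central in $G$ and defines a maximal ideal of $R$. As in [VV], the subscript $z_0$ denotes localization at this ideal, and the **specialization** at $z_0$ is the quotient by it. Both are taken componentwise. We assume that

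$$q_0^{\,r}\,t_0^{\,s}\neq1\qquad\text{for all }(r,s)\in\mathbb N^2\setminus\{(0,0)\}.\tag{3.1}$$

The general points of [VV] satisfy this for all nonzero $(r,s)\in\mathbb Z^2$, so they are covered.

**Lemma 3.** *If $\kappa\in K_G(Z_{v,u})$ kills all tautological classes, then $\kappa=0$ in $K_G(Z_{v,u})_{z_0}$.*

*Proof:* Write $Z=Z_{v,u}$ and $M=\Lambda_v\times\Lambda_u$. Since $Z$ is proper over $\Lambda_v$, we may convolve $\kappa$ with any class on $\Lambda_u\times\Lambda_u$. By (2.1), the direct image of $\kappa$ in $K_G(M)$ is

$$\kappa\star[\Delta_u]=\sum_r(\kappa\star y_r)\boxtimes y'_r=0 .$$

It remains to see that $K_G(Z)_{z_0}\to K_G(M)_{z_0}$ is injective.

The $T$-weights of $\mathbb C[N_v]$ have the form $q^{-r}t^{-s}$ with $r,s\geq0$. An invariant function of trivial weight depends on $j$ alone. It is constant, because the scalars in $GL_\Gamma(V)$ rescale $j$. By (3.1), functions of any other weight vanish at the fixed points of $z_0$. Thus $N_v^{z_0}=\{0\}$ for all $v$, and therefore $Z^{z_0}=M^{z_0}$.

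Let $H\subseteq G$ be a maximal torus. For any $H$-variety $X$, the direct image $K_H(X^{z_0})_{z_0}\to K_H(X)_{z_0}$ is bijective [T, Théorème 2.1]. Hence $K_H(Z)_{z_0}\to K_H(M)_{z_0}$ is bijective.

Finally, $K_G(Z)$ embeds in $K_H(Z)$ by the splitting principle. Since $z_0$ is central, localizing over $R$ or over $R(H)$ gives the same result. So $K_G(Z)_{z_0}$ embeds in $K_H(Z)_{z_0}$, and the injectivity follows. ∎

**3.2.** Following [VV], define a class on $C$, a class on the transpose of $C$, and a fraction on $\Lambda_W$ by

$$\Omega^+_{k,s}=\mathcal L^s\,D(p^{-1}\mathcal H'_k)^{-1},\qquad
\Omega^-_{k,s}=\mathcal L^{s+h'_k}\,\gamma'_k,\qquad
\Theta_k(z)=(-1)^{h_k}\gamma_k\wedge_z\bigl((p-1)\mathcal H_k^*\bigr).$$

They are taken for all $v$ at once. Let $\varepsilon_k=\sum_v(-1)^{v_k}[\Delta_v]$, and put

$$x^+_{k,s}=\Omega^+_{k,s}\star\varepsilon_k\star\varepsilon_{k-1},\qquad
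x^-_{k,s}=\Omega^-_{k,s}\star\varepsilon_{k+1}\star\varepsilon_k,\qquad
\psi_k^\pm(z)=\Theta_k^\pm(z)\star\varepsilon_{k-1}\star\varepsilon_{k+1}.$$

Write $x_k^\pm(z)=\sum_sx^\pm_{k,s}z^{-s}$.

**Theorem.** *Assume (3.1). The series $x_k^\pm(z)$ and $\psi_k^\pm(z)$ satisfy the defining relations of $\mathbf U_{q,t}$ in $K_G(Z_W)_{z_0}$. Consequently there is a unique algebra homomorphism from $\mathbf U_{q_0,t_0}$ to the specialization of $K_G(Z_W)$ at $z_0$ such that $\mathbf x_k^\pm(z)\mapsto x_k^\pm(z)$ and $\mathbf h_k^\pm(z)\mapsto\psi_k^\pm(z)$.*

**3.3. Remarks.** The classes $x^\pm_{k,s}$ are exactly those of [VV]. We impose (R2) for all pairs $k,l$, which is more than is listed there. The other differences are as follows.

1. The relation $\mathbf h^+_{k,0}\mathbf h^-_{k,0}=1$ is replaced by invertibility. By (R2) with $l=k-1$, conjugation by this product multiplies $\mathbf x^+_{k-1}(w)$ by $q/t$. The printed relation would thus force $\mathbf x^+=0$ whenever $q\neq t$.

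   In fact $\psi^+_{k,0}\psi^-_{k,0}=p^{d_k}(q/t)^{v_{k+1}-v_{k-1}}$. To normalize it, choose $\eta$ with $\eta^2=q/t$, and multiply $x_k^+$, $x_k^-$, $\psi_k^\pm$ on the right by $\eta^{v_{k-1}}$, by $p^{-d_k/2}\eta^{-v_{k+1}}$, and by the product of these two factors, respectively. This gives the usual quantum toroidal relations, with $\psi^+_{k,0}\psi^-_{k,0}=1$. Compare [Na, Section 3.2].

2. In [VV] the letters $q,t$ are interchanged in the mirror image of (R3) for adjacent vertices, and in (R4) for $\mathbf x^+$.

   For the first relation, take $W=S_0$, let $X\in R$ be the class of $W_0$, and act on $1\in K_G(\Lambda_0)$. Then $x_0^-(w)x_1^-(z)$ gives $0$, while $x_1^-(z)x_0^-(w)$ gives a unit times $\delta(qX/z)\delta(X/w)$. So the factor in front of the latter must be $z-qw$. For the second relation, our form is the one reached in the proof of [VV, Lemma 12].

3. We take $\Theta_k$ from [VV, Section 4.5], which differs from the formula in [VV, Section 3.3], and we omit the minus sign in the image of $\mathbf h_k^\pm$. The same example dictates both choices: on $\Lambda_0$ one finds $(1-p^{-1})[x^+_{0,0},x^-_{0,0}]=1-p=\Theta^+_{0,0}-\Theta^-_{0,0}$.

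## 4. Proof of the Theorem.

**4.1.** We replace the polynomial $\chi_{\mathcal V_k}(z)$ by two independent generic series. For $v\in\mathbb Z^I$, let $P_v$ be the polynomial $R$-algebra on the coefficients of

$$c_k^+(z)=z^{v_k}\Bigl(1+\sum_{r\geq1}c^+_{k,r}z^{-r}\Bigr),\qquad c_k^-(z)=\sum_{r\geq0}c^-_{k,r}z^r\qquad(k\in I),$$

with the $c^-_{k,0}$ inverted. Put $P=\bigoplus_vP_v$. Let $\operatorname{ev}:P_v\to K_G(\Lambda_v)$ be the $R$-algebra map sending both $c_k^+(z)$ and $c_k^-(z)$ to $\chi_{\mathcal V_k}(z)$. Its image is the ring of tautological classes.

The **shift** $\sigma_k(z):P_{v+e_k}[z^{\pm1}]\to P_v[z^{\pm1}]$ is the $R[z^{\pm1}]$-algebra map given by

$$c_l^\epsilon(w)\mapsto(w-z)^{\delta_{kl}}\,c_l^\epsilon(w).$$

It is invertible, because $w-z$ is invertible as a Laurent series in $w^{-\epsilon}$. The shifts commute with each other. On $C$ we have $\chi_{\mathcal V'_k}(w)=(w-\mathcal L)\chi_{\mathcal V_k}(w)$. Hence, for $\phi'\in P_{v'}$ and $\phi\in P_v$,

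$$\rho'^*\operatorname{ev}\phi'=\rho^*\operatorname{ev}\bigl(\sigma_k(z)\phi'\bigr)\big|_{z=\mathcal L},\qquad
\rho^*\operatorname{ev}\phi=\rho'^*\operatorname{ev}\bigl(\sigma_k(z)^{-1}\phi\bigr)\big|_{z=\mathcal L}.\tag{4.1}$$

On each $P_v$ consider the operators of multiplication by

$$Y_k^\epsilon(z)=(-1)^{v_k+v_{k+1}}\,p^{-h_k}\,\gamma_k^{-1}\,\chi_{W_k}(z)\,\frac{c^\epsilon_{k-1}(z/q)\;c^\epsilon_{k+1}(z/t)}{c^\epsilon_k(z)\;c^\epsilon_k(z/p)},$$

$$\mathsf A_k^\epsilon(z)=\frac{(-1)^{d_k}z^2}{p\,Y_k^\epsilon(z)},\qquad
\mathsf B_k^\epsilon(z)=-\gamma_kY_k^\epsilon(pz),\qquad
\Psi_k^\epsilon(z)=-pz^{-2}\mathsf A_k^\epsilon(z)\mathsf B_k^\epsilon(z).$$

By the formula for $\mathcal H_k$,

$$\operatorname{ev}Y_k^\epsilon(z)=(-1)^{v_k+v_{k+1}}p^{-h_k}\chi^\epsilon_{\mathcal H_k}(z).\tag{4.2}$$

The vertex operators are

$$E_k^\epsilon(z)=\mathsf A_k^\epsilon(z)\,\sigma_k(z),\qquad F_k^\epsilon(z)=\mathsf B_k^\epsilon(z)\,\sigma_k(z)^{-1}.$$

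They map $P$ to $P((z^{-\epsilon}))$, so their coefficients are endomorphisms of $P$. Put $E_k=E_k^+-E_k^-$ and $F_k=F_k^+-F_k^-$.

**Lemma 4.** *The map $\operatorname{ev}$ intertwines $E_k(z)$, $F_k(z)$, $\Psi_k^\pm(z)$ with $x_k^+(z)$, $x_k^-(z)$, $\psi_k^\pm(z)$ respectively.*

*Proof:* On $C$ we have $\mathcal H'_k=\mathcal H_k-(1+p)\mathcal L$, so $D(p^{-1}\mathcal H'_k)^{-1}=p^{h_k-1}\mathcal L^2D(\mathcal H_k)^{-1}$. In a product with $\delta(\mathcal L/z)$ we may replace $\mathcal L$ by $z$. Therefore (4.1) and the projection formula give

$$x_k^+(z)\star\operatorname{ev}\phi'=-(-1)^{v_k+v_{k-1}}p^{h_k-1}z^2D(\mathcal H_k)^{-1}\cdot\rho_*\delta(\mathcal L/z)\cdot\operatorname{ev}\bigl(\sigma_k(z)\phi'\bigr),$$

$$x_k^-(z)\star\operatorname{ev}\phi=-(-1)^{v'_k+v'_{k+1}}\gamma'_k\,z^{h'_k}\cdot\rho'_*\delta(\mathcal L/z)\cdot\operatorname{ev}\bigl(\sigma_k(z)^{-1}\phi\bigr).$$

Insert Lemma 2, and use (4.2) together with $h_k\equiv d_k+v_{k-1}+v_{k+1}\pmod 2$. The right sides become $\operatorname{ev}(E_k(z)\phi')$ and $\operatorname{ev}(F_k(z)\phi)$.

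Finally, $\psi_k^\pm(z)$ and $\operatorname{ev}\Psi_k^\pm(z)$ are the same expansion of $(-1)^{d_k}\gamma_k\,\chi_{\mathcal H_k}(pz)/\chi_{\mathcal H_k}(z)$. ∎

By Lemmas 3 and 4, it suffices to check the relations for the operators $E_k$, $F_k$, $\Psi_k^\pm$ on $P$.

**4.2.** Put

$$\zeta_{kk}(z,w)=\frac{-p^2}{(w-z)(w-pz)},\qquad\zeta_{k,k+1}(z,w)=\frac{w-qz}p,\qquad\zeta_{k,k-1}(z,w)=\frac{tz-w}p,$$

and $\zeta_{kl}=1$ in the other cases. Then

$$\frac{f_{kl}}{\zeta_{kl}(z,w)}=\frac{g_{kl}}{\zeta_{lk}(w,z)},\quad\text{and this is a polynomial.}\tag{4.3}$$

Indeed, for $l=k,\ k+1,\ k-1$ both sides equal $-p^{-2}(z-w)(z-pw)(pz-w)$, $-p$, $p$ respectively.

**Lemma 5.** *With the scalar factors expanded in powers of $w^{-\epsilon}$, we have*

$$\sigma_k(z)\,\mathsf A_l^\epsilon(w)=\zeta_{kl}(z,w)^{-1}\,\mathsf A_l^\epsilon(w)\,\sigma_k(z),\qquad
\sigma_k(z)\,\mathsf B_l^\epsilon(w)=\zeta_{lk}(w,z)\,\mathsf B_l^\epsilon(w)\,\sigma_k(z).$$

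*Proof:* Conjugation by $\sigma_k(z)$ replaces $v_k$ by $v_k+1$ and $c_k^\epsilon(w)$ by $(w-z)c_k^\epsilon(w)$. By the definition of $Y_l^\epsilon$, it multiplies $Y_l^\epsilon(w)$ by $\zeta_{kl}(z,w)$. This is the first rule.

The same conjugation multiplies $\gamma_l$ by $p,\ q^{-1},\ t^{-1}$ for $l=k,\ k+1,\ k-1$, and by $1$ otherwise. In each case this factor times $\zeta_{kl}(z,pw)$ is $\zeta_{lk}(w,z)$. This is the second rule. ∎

**4.3.** Relation (R1) is clear, since the $\Psi_k^\pm$ are multiplication operators. Their constant terms are the units $(-1)^{d_k}\gamma_kp^{h_k}$ and $(-1)^{d_k}\gamma_k$.

Lemma 5 and (4.3) give

$$f_{kl}\,\Psi_k^\epsilon(z)\,\sigma_l(w)=g_{kl}\,\sigma_l(w)\,\Psi_k^\epsilon(z).$$

Since $\Psi$ commutes with $\mathsf A$ and $\mathsf B$, this proves (R2) and its mirror image.

**Lemma 6.** *The $E_k$ satisfy (R3) and (R4), and the $F_k$ satisfy their mirror images.*

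*Proof:* Attach a sign to each variable, the same in all terms of the relation, and replace each current by the vertex operator with that sign. It suffices to prove the relation for every such choice. By Lemma 5,

$$E^{\epsilon_1}_{k_1}(z_1)\cdots E^{\epsilon_m}_{k_m}(z_m)=\prod_{r<s}\zeta_{k_rk_s}(z_r,z_s)^{-1}\cdot\prod_r\mathsf A^{\epsilon_r}_{k_r}(z_r)\prod_r\sigma_{k_r}(z_r),$$

$$F^{\epsilon_m}_{k_m}(z_m)\cdots F^{\epsilon_1}_{k_1}(z_1)=\prod_{r<s}\zeta_{k_rk_s}(z_r,z_s)^{-1}\cdot\prod_r\mathsf B^{\epsilon_r}_{k_r}(z_r)\prod_r\sigma_{k_r}(z_r)^{-1}.$$

The factor indexed by $r<s$ is expanded in $z_s^{-\epsilon_s}$ in the first line and in $z_r^{-\epsilon_r}$ in the second. In either line its expansion depends only on the ordered pair of variables. Applied to an element of $P$, each line is a product of iterated Laurent series, so every coefficient is a finite sum.

The operator to the right of the dot does not depend on the order of the currents. We therefore only have to check the relations on the scalar factors. We do so for arbitrary expansions, which treats $E$ and $F$ together.

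Relation (R3) is exactly (4.3).

Consider (R4) with $\tau=1$. For $r=1,2$, let $\alpha_r$ and $\beta_r$ be the chosen expansions of $(w-qz_r)^{-1}$ and $(tw-z_r)^{-1}$. The scalar factors add up to

$$(z_2-z_1)(pz_1-z_2)\bigl(q\,\alpha_1\alpha_2-(1+p)\,\alpha_1\beta_2+t\,\beta_1\beta_2\bigr)+\{1\leftrightarrow2\}.$$

This is $(1+p)(z_2-z_1)$ times

$$q(z_1-z_2)\,\alpha_1\alpha_2+t(z_1-z_2)\,\beta_1\beta_2-(pz_1-z_2)\,\alpha_1\beta_2+(pz_2-z_1)\,\alpha_2\beta_1 .$$

Whatever the expansions, we have $(w-qz_r)\alpha_r=(tw-z_r)\beta_r=1$. Write each linear coefficient in terms of the two denominators next to it; for instance $pz_1-z_2=(tw-z_2)-t(w-qz_1)$. The four terms become

$$(\alpha_1-\alpha_2)+t(\beta_1-\beta_2)-(\alpha_1-t\beta_2)+(\alpha_2-t\beta_1)=0 .$$

For $\tau=-1$, multiply (R4) by $p$. The computation is then the same with $q$ and $t$ exchanged, since the two extra signs in each term cancel. ∎

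**Lemma 7.** *The operators $E_k$, $F_l$, $\Psi_k^\pm$ satisfy (R5).*

*Proof:* Put $J^{\epsilon\tau}=\mathsf A_k^\epsilon(z)\,\mathsf B_l^\tau(w)\,\sigma_k(z)\,\sigma_l(w)^{-1}$. By Lemma 5, both $E_k^\epsilon(z)F_l^\tau(w)$ and $F_l^\tau(w)E_k^\epsilon(z)$ have the form $\zeta_{lk}(w,z)\,J^{\epsilon\tau}$. The scalar is expanded in $w^{-\tau}$ in the first product and in $z^{-\epsilon}$ in the second.

Since $\zeta_{lk}$ is homogeneous, its expansion in $z^{-\epsilon}$ is its expansion in $w^{\epsilon}$. So the terms with $\tau=-\epsilon$ commute, and

$$[E_k(z),F_l(w)]=\bigl\langle\zeta_{lk}(w,z)\bigr\rangle\,(J^{++}-J^{--}),$$

where $\langle\ \rangle$ is taken in the variable $w$. If $k\neq l$, then $\zeta_{lk}$ is a polynomial and the commutator vanishes.

If $k=l$, partial fractions give

$$(1-p^{-1})\bigl\langle\zeta_{kk}(w,z)\bigr\rangle=\frac pz\Bigl\langle\frac p{pw-z}-\frac1{w-z}\Bigr\rangle=p^2z^{-2}\,\delta\bigl(z/(pw)\bigr)-pz^{-2}\,\delta(z/w).$$

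At $z=pw$ the series $Y_k^\epsilon$ cancels from $\mathsf A_k^\epsilon(z)\mathsf B_k^\epsilon(w)$. Hence $J^{++}=J^{--}$ there, and the first term contributes nothing.

At $z=w$ the shifts cancel, and $-pz^{-2}J^{\epsilon\epsilon}=\Psi_k^\epsilon(z)$. So the second term contributes $\delta(z/w)\bigl(\Psi_k^+(z)-\Psi_k^-(z)\bigr)$. ∎

All the relations hold on $P$. By Lemma 4 they hold on tautological classes, and by Lemma 3 they hold in $K_G(Z_W)_{z_0}$. Specializing at $z_0$ gives the homomorphism, which is unique because it is prescribed on generators. The Theorem is proved. ∎

## References.

[CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[ES] G. Ellingsrud, S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$*, J. Reine Angew. Math. 441 (1993), 33–44.

[FJ] I. Frenkel, N. Jing, *Vertex representations of quantum affine algebras*, Proc. Nat. Acad. Sci. USA 85 (1988), 9373–9377.

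[H] R. Hartshorne, *Algebraic geometry*, Springer, 1977.

[MMSV] A. Mellit, A. Minets, O. Schiffmann, E. Vasserot, *Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras*, arXiv:2311.13415.

[Na] K. Nagao, *K-theory of quiver varieties, q-Fock space and nonsymmetric Macdonald polynomials*, arXiv:0709.1767.

[N1] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998), 515–560.

[N2] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001), 145–238.

[Ne1] A. Neguț, *Quantum algebras and cyclic quiver varieties*, thesis, Columbia University, arXiv:1504.06525.

[Ne2] A. Neguț, *Shuffle algebras associated to surfaces*, arXiv:1703.02027.

[Ne3] A. Neguț, *Quantum loop groups and K-theoretic stable envelopes*, arXiv:2303.12041.

[T] R. W. Thomason, *Une formule de Lefschetz en K-théorie équivariante algébrique*, Duke Math. J. 68 (1992), 447–462.

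[VV] M. Varagnolo, E. Vasserot, *On the K-theory of the cyclic quiver variety*, arXiv:math/9902091. All references are to the arXiv text.
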